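# Normal iterability implies iterability for stacks below an admissible level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalization theorems of Schlutzenberg and Steel turn a strategy for normal iteration trees into a strategy for stacks, provided the strategy has a condensation property. Schlutzenberg asked whether normal iterability alone suffices for countable premice. We prove that it does, up to one admissible step. If $M$ is normally iterable and $N\lhd A\lhd M$ with $A$ admissible, then every countable hull of $N$ is iterable for transfinite stacks. We assume nothing about the strategy and no smallness condition such as tameness. It follows that countable normal iterability and countable stack iterability are equivalent for proper class premice. We also obtain a generic absoluteness theorem for iterability with no condensation hypothesis.

## 1. Introduction

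Throughout, $\Omega$ is a regular uncountable cardinal.

Inner model theory uses two notions of iterability. Comparison needs a strategy for a single normal tree, that is, $(m,\Omega+1)$-iterability. The weak Dodd–Jensen lemma of Neeman and Steel [5], and the construction of direct limit systems, need a strategy for transfinite stacks of normal trees, that is, $(m,\Omega,\Omega+1)^*$-iterability.

> **Question** (Schlutzenberg [6, Question 1.3]). Does $(m,\Omega+1)$-iterability imply $(m,\Omega,\Omega+1)^*$-iterability, at least for countable premice?

### Previous results

Schlutzenberg [6] proved the implication when the normal strategy has *inflation condensation*. Steel [13] and Jensen did related work independently. Full normalization, due to Schlutzenberg and Steel, is developed in [7] and by Siskind and Steel in [11]. It is extended to the level of $\kappa^+$-supercompactness in [9].

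All these theorems assume that the strategy condenses. For a countable premouse, under DC, the existence of a strategy with inflation condensation is equivalent to iterability for stacks [6, Theorem 1.2]. So the Question asks whether this hypothesis can always be met.

Without a condensation hypothesis, the implication was known for premice with a unique normal strategy [6], and for $m$-sound premice with $\rho_{m+1}=\omega$ [10, Theorem 3.5]. For arbitrary premice, [6, Theorem 9.6] handles $\omega$-stacks of finite trees, and finitely many finite trees followed by one arbitrary normal tree. In [8], Schlutzenberg derives fine structure from normal iterability by avoiding the weak Dodd–Jensen lemma, and records the Question as open.

### New results

We work in ZF. Premice are pure extender premice with Mitchell–Steel indexing, with superstrong extenders allowed, as in [8].

**Definition.** $N$ is an *interior segment* of $M$ if $N\lhd A\lhd M$ for some $A$ whose universe is admissible.

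If $M$ is active, satisfies $\mathsf{ZFC}^-$, or is a proper class, then every proper segment of $M$ is interior. In general, a proper segment $N$ fails to be interior only when $M$ is obtained from $N$ by constructing, with no new extenders, at most as far as the next admissible ordinal.

**Theorem 1.** *Let $M$ be an $m$-sound, $(m,\Omega+1)$-iterable premouse, and let $N$ be an interior segment of $M$. Let $k\le\omega$, and let $P$ be a countable $k$-sound premouse with a near $k$-embedding into $N$. Then $P$ is $(k,\Omega,\Omega+1)^*$-iterable.*

In particular, every countable interior segment of $M$ is iterable for stacks. Under DC, it follows by [6, Theorem 1.2] and [7, §1] that $P$ has a strategy with the weak Dodd–Jensen property, and a stack strategy with full normalization.

Call a passive premouse $K$ *countably normally iterable* if every countable premouse with a $\Sigma_1$-elementary embedding into $K$ is $(0,\Omega+1)$-iterable. Define *countably stack iterable* in the same way, using $(0,\Omega,\Omega+1)^*$-iterability. The usual case is $\Omega=\omega_1$. For these notions the admissible step disappears.

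**Corollary 2.** *Let $K$ be a proper class premouse, or a passive premouse satisfying $\mathsf{ZFC}^-$ whose height has uncountable cofinality. Then $K$ is countably normally iterable if and only if it is countably stack iterable.*

The generic absoluteness theorem [6, Theorem 7.3] assumes strong hull condensation. The next theorem makes no assumption on the strategy.

**Theorem 3.** *Let $M,N$ be as in Theorem 1, with $\mathrm{OR}^N<\Omega$. Then the conclusion of Theorem 1 holds in every $\Omega$-cc forcing extension, for all $P$ that are countable there. In particular, $N$ is $(\omega,\Omega,\Omega+1)^*$-iterable in $V^{\mathrm{Col}(\omega,N)}$.*

All three results follow from a reflection theorem.

**Theorem 4.** *Let $M,N$ be as in Theorem 1, with $\mathrm{OR}^N<\Omega$. Then there are premice $\bar N\lhd R$ with $\mathrm{OR}^R<\Omega$ such that:*

1. *$R$ has no Woodin cardinals and has exactly one $(0,\Omega+1)$-strategy;*
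2. *in $V^{\mathrm{Col}(\omega,N)}$ there is an elementary embedding $N\to\bar N$.*

The proof does not try to improve the given strategy. We iterate below the least Woodin cardinal to make $N$ itself generic. The generic extension sees that $N$ embeds into a level of the iterate, and this reflects to a level below the Woodin cardinal. We steer the iteration so that every such low level appears before player II has had any real choice of branch. For trees of that kind, normalization needs no condensation hypothesis.

The Question is not settled in full. Theorem 1 does not cover $M$ itself or its non-interior segments, and I do not treat the long extender premice of [9].

## 2. Background

Notation follows [8] and [12]. We write $\mathcal J(A)$ for the next level after $A$. For a tree $\mathcal T$ of limit length, $\delta(\mathcal T)$ is the supremum of the lengths of its extenders, and $M(\mathcal T)$ is its common part model. Two strategies are identified if they have the same plays.

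"Woodin" always means Woodin as witnessed by extenders on the sequence. The zipper argument yields this form, by the initial segment condition, and the extender algebra uses it.

We use the following known results.

**(F1) Copying** [12, §4]. Both kinds of iterability pass to initial segments and to lower degrees. At degree $k$, both pull back under near $k$-embeddings.

**(F2) The zipper lemma** (Martin–Steel [3]; see [12, §6]). Suppose $b\ne c$ are cofinal wellfounded branches of $\mathcal T$, $a\subseteq\delta(\mathcal T)$, and $a,\delta(\mathcal T)\in M^{\mathcal T}_b\cap M^{\mathcal T}_c$. Then $a$ is not a counterexample to the Woodinness of $\delta(\mathcal T)$.

**(F3) Dropping branches** (the proof of comparison, [12, §3]). The last model of a dropping branch is unsound, so it is not a proper segment of any premouse. If two dropping branches have the same last model, then from their last drops in model or degree onward they use the same extenders. A comparison does not use the same extender on both sides.

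**(F4) Condensation** (a special case of [8, Theorem 1.1]). Let $A$ be $k$-sound and $(k,\omega_1+1)$-iterable. Let $H\in A$ be $(k+1)$-sound, and let $\pi:H\to A$ be a near $k$-embedding. Suppose $\eta=\rho^H_{k+1}<\rho_k^H$ is a cardinal of $A$ and $\mathrm{crit}(\pi)\ge\eta$. Then $H\lhd A$.

Say that a tree $\mathcal T$ on $M$ is *based on* $M|\delta$ if $\mathrm{lh}(E^{\mathcal T}_\alpha)<i^{\mathcal T}_{0\alpha}(\delta)$ whenever $\alpha+1<\mathrm{lh}(\mathcal T)$ and $[0,\alpha]_{\mathcal T}$ does not drop.

**(F5) Genericity iterations** (Woodin; see [12, §7.2] and [2]). Let $M$ be passive with $\mathrm{OR}^M<\Omega$, let $\delta$ be Woodin in $M$, and let $x\subseteq\mu<\Omega$. Player I has a rule for choosing extenders which, against any $(0,\Omega+1)$-strategy, produces a tree of successor length $<\Omega$. This tree is based on $M|\delta$, and its main branch does not drop.

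Let $i:M\to W$ be its iteration map and $\delta'=i(\delta)$. Then $\mu<\delta'$. There are a forcing $\mathbb B\subseteq W|\delta'$, definable from parameters over $W|\delta'$, and a $W$-generic $G\subseteq\mathbb B$, such that:

- $x=\dot x^G$ for a name $\dot x\in W|\delta'$;
- every dense subset of $\mathbb B$ in $W$ has a predense subset in $W|\delta'$.

Here $\mathbb B$ is the extender algebra with $\mu$ generators, and the second clause is its $\delta'$-chain condition. For $\mu>\omega$, one first iterates the least measurable past $\mu$, and then uses only extenders with larger critical points.

**(F6) Admissible sets** ([1], [4]). Let $H$ be admissible and $\mathbb Q\in H$. The forcing relation for $\Delta_0$ formulas is uniformly $\Delta_1$ over $H$. Suppose a filter $G$ meets every dense subset of $\mathbb Q$ that is $\Sigma_2$-definable over $H$ from parameters. Then $H[G]$ is admissible, and the forcing theorem holds for $\Delta_0$ formulas. Also, an admissible set contains the rank function of each wellfounded tree that it contains.

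**(F7) Unique strategies** [6, §4 and Theorems 7.3, 9.1]. If $R$ has exactly one $(0,\Omega+1)$-strategy, then that strategy has strong hull condensation. Hence $R$ is $(0,\Omega,\Omega+1)^*$-iterable, both in $V$ and in every $\Omega$-cc forcing extension.

## 3. Unambiguous trees

In this section, $M$ is a passive, $(0,\Omega+1)$-iterable premouse with a largest cardinal, and $\mathrm{OR}^M<\Omega$. All trees on $M$ are $0$-maximal.

A tree is *good* if it is according to some $(0,\Omega+1)$-strategy for $M$. A cofinal branch $b$ of $\mathcal T$ is *good* if $\mathcal T{}^\frown b$ is good. A good tree $\mathcal T$ is *unambiguous* if, for every limit $\eta<\mathrm{lh}(\mathcal T)$, the only good branch of $\mathcal T{\restriction}\eta$ is $[0,\eta)_{\mathcal T}$.

### 3.1. Normalization over an unambiguous tree

We use the minimal inflations of [7]. The fine structural hypothesis of that paper, $0$-standardness of $M$, follows from normal iterability [7, Remark 2.2].

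Fix a good tree $\mathcal T$ of successor length $<\Omega$. Let $\mathcal X$ be a minimal inflation of $\mathcal T$ of limit length. Call a cofinal branch $c$ of $\mathcal X$ *faithful* if $\mathcal X{}^\frown c$ is again a minimal inflation of $\mathcal T$.

We need two arguments from [7], whose originals for non-minimal inflations are in [6]. They are stated there for all trees of a strategy at once, but their proofs concern one $\mathcal T$ at a time. We record the single-tree forms and recall the proofs, to show where the strategy enters.

**(N1)** *If $c$ is good but not faithful, then for some limit $\eta<\mathrm{lh}(\mathcal T)$, the tree $\mathcal T{\restriction}\eta$ has a good branch other than $[0,\eta)_{\mathcal T}$.*

This is the proof that unique strategies have minimal inflation condensation [7, Lemmas 3.29, 3.30]. Faithfulness can fail in only one way: the nodes of $\mathcal T$ assigned to the nodes of $c$ determine a cofinal branch $d\neq[0,\eta)_{\mathcal T}$ of some $\mathcal T{\restriction}\eta$. In that case $\mathrm{lh}(\mathcal X)<\Omega$, by regularity of $\Omega$.

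The tree embeddings along $c$ then give a minimal tree embedding of $(\mathcal T{\restriction}\eta){}^\frown d$ into $\mathcal X{}^\frown c$, taking last node to last node. Normal continuations of the first tree copy to normal continuations of the second. So a strategy witnessing that $c$ is good pulls back to one witnessing that $d$ is good.

**(N2)** *Let $\mathcal T$ be according to the $(0,\Omega+1)$-strategy $\Sigma$. Suppose $\Sigma(\mathcal X)$ is faithful whenever $\mathcal X$ is a limit length minimal inflation of $\mathcal T$ according to $\Sigma$. Then $M^{\mathcal T}_\infty$ is $(\deg^{\mathcal T}_\infty,\Omega+1)$-iterable.*

This is the construction for stacks of length two in [7, §7]. While a normal tree $\mathcal U$ is played on $M^{\mathcal T}_\infty$, one maintains $\mathcal T$-terminal minimal inflations $\mathcal X^\alpha$ of $\mathcal T$, according to $\Sigma$. The factor tree $\mathcal X^\alpha/\mathcal T$ is $\mathcal U{\restriction}(\alpha+1)$, and $\mathcal X^0=\mathcal T$.

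When player I plays $E$, one cuts $\mathcal X^\alpha$ at the first node where $E$ is on the sequence and uses $E$ there. One then uses copies of the extenders of $\mathcal T$ for as long as there is one to copy, with $\Sigma$ choosing the branches. At a limit stage of $\mathcal U$, one applies $\Sigma$ to the eventual common part of the $\mathcal X^\alpha$, and again continues with copies.

Condensation is used only to ensure that these trees remain minimal inflations of $\mathcal T$ at limit stages, and this is the hypothesis of (N2). The factor tree lemma [7, Lemma 4.5] then supplies the branches of $\mathcal U$, and identifies $M^{\mathcal U}_\alpha$ with the last model of $\mathcal X^\alpha$. At stage $\Omega$ only the cofinal branch is needed, since its wellfoundedness is automatic.

**Lemma 5.** *Let $\mathcal T$ be unambiguous, of successor length $<\Omega$. Then every proper segment of $M^{\mathcal T}_\infty$ is $(0,\Omega+1)$-iterable.*

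*Proof.* Let $\Sigma$ witness that $\mathcal T$ is good. Every branch chosen by $\Sigma$ is good, so (N1) gives the hypothesis of (N2). Apply (N2) and (F1). ∎

### 3.2. Where ambiguity can occur

If $M$ has a Woodin cardinal, let $\delta$ be the least one, and consider only trees based on $M|\delta$. Call a cofinal branch $b$ of such a tree $\mathcal T$ *exhausting* if $b$ does not drop and $i_b^{\mathcal T}(\delta)=\delta(\mathcal T)$.

If $M$ has no Woodin cardinal, consider all trees, and call no branch exhausting.

The next lemma is the usual Q-structure argument. We give the proof because extenders may overlap $\delta(\mathcal T)$.

**Lemma 6.** *Such a tree $\mathcal T$ of limit length has at most one good branch that is not exhausting. In particular, if $M$ has no Woodin cardinal, then it has exactly one $(0,\Omega+1)$-strategy.*

*Proof.* Suppose $b\neq c$ are good and not exhausting. Let $\lambda=\mathrm{lh}(\mathcal T)$ and $\theta=\delta(\mathcal T)$. Since $\mathcal T$ has two cofinal branches, $\lambda<\Omega$.

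Using strategies that witness goodness, continue $\mathcal T{}^\frown b$ and $\mathcal T{}^\frown c$ by comparing their last models. This gives normal trees $\mathcal U,\mathcal V$ on $M$ of length $<\Omega$. One of their last models $S,S'$ is an initial segment of the other. All new extenders have length $>\theta$, so
$$\mathcal P(\theta)\cap S\subseteq M_b^{\mathcal T},\qquad \mathcal P(\theta)\cap S'\subseteq M_c^{\mathcal T}.\tag{1}$$

**Claim.** If the main branch of $\mathcal U$ does not drop, then $\theta<\mathrm{OR}^S$ and $\theta$ is not Woodin in $S$. The same holds for $\mathcal V$ and $S'$.

Suppose first that $M$ has no Woodin cardinal. Then $S$ has none, and $S$ has a largest cardinal. As $\theta$ is a limit of $S$-cardinals, $\theta<\mathrm{OR}^S$.

Otherwise $i^{\mathcal U}(\delta)$ is the least Woodin cardinal of $S$, and it suffices to show that $\theta<i^{\mathcal U}(\delta)$. If $\lambda$ is on the main branch, then
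$$\theta=\sup_{\beta\in b}\mathrm{lh}(E^{\mathcal T}_\beta)\le i_b^{\mathcal T}(\delta)\le i^{\mathcal U}(\delta).$$
The first inequality is strict because $b$ is not exhausting.

If $\lambda$ is not on the main branch, then that branch applies a new extender $E$ to some $M^{\mathcal T}_\beta$ with $\beta<\lambda$. We have $\mathrm{crit}(E)<\mathrm{lh}(E^{\mathcal T}_\beta)<i^{\mathcal T}_{0\beta}(\delta)$. Also $\nu(E)\geq\theta$, since $\theta<\mathrm{lh}(E)$ is a cardinal of the model from which $E$ is taken. Hence
$$\theta\le\nu(E)\le i_E(\mathrm{crit}(E))<i^{\mathcal U}(\delta).$$
This proves the Claim.

Now suppose the main branch of $\mathcal U$ does not drop. By the Claim, there is a least $Q\lhd S$ such that $\theta\le\mathrm{OR}^Q$ and $\theta$ is not Woodin in $\mathcal J(Q)$. Since $S$ and $S'$ are lined up, either $\mathcal J(Q)\unlhd S'$ or $S'\unlhd Q$.

In the first case, (1) puts a counterexample to the Woodinness of $\theta$ in $M_b^{\mathcal T}\cap M_c^{\mathcal T}$, contradicting (F2). In the second case, by minimality of $Q$, either $\theta=\mathrm{OR}^{S'}$ or $\theta$ is Woodin in $S'$. So the main branch of $\mathcal V$ drops, by the Claim. But $S'\lhd S$, contradicting (F3).

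Thus the main branch of $\mathcal U$ drops, and by symmetry so does that of $\mathcal V$. By (F3), $S=S'$, and the two branches use the same extenders from their last drops onward. No new extender is used on both sides, so neither tree uses a new extender at all. Therefore $b$ and $c$ use the same extenders on a tail. This gives $b=c$, a contradiction. ∎

**Lemma 7.** *Suppose $M$ has a least Woodin cardinal $\delta$, and let $x\subseteq\mu<\Omega$. There is an iteration $i:M\to W$ as in (F5) such that every $R\lhd W|i(\delta)$ is $(0,\Omega+1)$-iterable.*

*Proof.* Play the rule from (F5) against any strategy, obtaining $\mathcal T_0$. Suppose there is no limit $\lambda<\mathrm{lh}(\mathcal T_0)$ such that $\mathcal T_0{\restriction}\lambda$ has a good exhausting branch. Then $\mathcal T_0$ is unambiguous by Lemma 6, and Lemma 5 applies.

Otherwise, let $\lambda$ be least such, and let $b$ be a good exhausting branch of $\mathcal T_0{\restriction}\lambda$. Play the same rule against a strategy witnessing that $b$ is good. The resulting tree $\mathcal T$ begins with $(\mathcal T_0{\restriction}\lambda){}^\frown b$. It also ends there: a further extender would need length above $\delta(\mathcal T{\restriction}\lambda)$ and below $i_b(\delta)$, and these ordinals are equal.

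Thus $W|i(\delta)=M(\mathcal T{\restriction}\lambda)$. Every $R\lhd W|i(\delta)$ is therefore a proper segment of $M^{\mathcal T}_\alpha$ for some $\alpha<\lambda$. By Lemma 6 and the minimality of $\lambda$, the tree $\mathcal T{\restriction}(\alpha+1)$ is unambiguous. Apply Lemma 5. ∎

## 4. Proof of Theorem 4

### Step 1. Reductions

Let $A$ be the least admissible level of $M$ above $N$. Then $A\lhd M$ and $\mathrm{OR}^A<\Omega$. Moreover, $A$ is passive, since the universe of an active level satisfies $\mathsf{ZFC}^-$ and so has cofinally many admissible levels.

By (F1), we may assume that $M=\mathcal J(A)$ and $m=0$. Then $M$ has a largest cardinal, so Section 3 applies.

If $M$ has no Woodin cardinal, take $R=M$ and $\bar N=N$, and apply Lemma 6. Otherwise, let $\delta$ be the least Woodin cardinal of $M$. If $\mathrm{OR}^N<\delta$, take $\bar N=N$ and $R=M|\theta$, where $\theta$ is a successor cardinal of $M$ with $\mathrm{OR}^N<\theta<\delta$. Lemma 6 applies to this $R$.

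So assume that $\delta\le\mathrm{OR}^N$. Then $\delta\in A$ and $\delta\le\rho^A_\omega$. As $A$ and $M$ have the same bounded subsets of $\delta$, it is also the least Woodin cardinal of $A$.

### Step 2. Condensation in $A$

For $\eta<\delta$, put
$$X^A_\eta=\mathrm{Hull}^A_{n+1}(\eta\cup\{\vec p_n^{\,A}\}).$$
Here $n<\omega$ is fixed, and large enough that these hulls are $\Sigma_{10}$-elementary in $A$. In particular, they contain $\delta$. We claim:

> $(*)$ If $\eta<\delta$ is a cardinal of $A$ and $X^A_\eta\cap\delta=\eta$, then the transitive collapse of $X^A_\eta$ is a proper segment of $A|\eta^{+A}$.

Let $\pi:H\to A$ be the uncollapse. Then $H$ is $n$-sound, $\pi$ is a near $n$-embedding, $\mathrm{crit}(\pi)=\eta$, and $\pi(\eta)=\delta$.

The theory defining the hull belongs to $A$, since $\eta<\rho^A_\omega$. So $H\in A$, and $H$ has size $\eta$ there. As $\eta$ is an $A$-cardinal, $\rho^H_{n+1}\ge\eta$. Since $H=\mathrm{Hull}^H_{n+1}(\eta\cup\{\vec p_n^{\,H}\})$, it follows that $\rho^H_{n+1}=\eta$, that $p^H_{n+1}=\emptyset$, and that $H$ is $(n+1)$-sound.

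Let $k\le n$ be least such that $\rho^H_{k+1}=\eta$. Then $\eta<\rho^H_k$, and (F4) gives $(*)$.

For our fixed $n$, both $(*)$ and the $\Sigma_{10}$-elementarity of the hulls are first-order properties of $A$.

### Step 3. Making $N$ generic

Let $\mu=\mathrm{card}(N)$, and fix a bijection $e:\mu\to N$. Let $x\subseteq\mu$ code the elementary diagram of $N$ relative to $e$.

Take $i:M\to W$ from Lemma 7, with $\delta',\mathbb B,G,\dot x$ as in (F5). Put $A'=i(A)$ and $N'=i(N)$. Then $W=\mathcal J(A')$, so every subset of $A'$ definable over $A'$ belongs to $W$.

The maps $i{\restriction}A:A\to A'$ and $i{\restriction}N:N\to N'$ are fully elementary. Hence $A'$ is admissible, and it satisfies the conclusions of Step 2 with $\delta'$ in place of $\delta$.

Let $g:\omega\to\mu$ be $\mathrm{Col}(\omega,\mu)$-generic over $V$. Put
$$\mathbb Q=\mathbb B\times\mathrm{Col}(\omega,\mu)\in A',\qquad G^*=G\times g.$$
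By the product lemma, $G^*$ is $W$-generic. We also have:

> $(**)$ Every dense $D\subseteq\mathbb Q$ in $W$ has a predense subset in $A'|\delta'$.

To see this, for $s\in\mathrm{Col}(\omega,\mu)$ let $D_s=\{p:\exists t\le s\ (p,t)\in D\}$. This set is dense in $\mathbb B$. By (F5), there is a least $\xi_s<\delta'$ such that $D_s\cap(A'|\xi_s)$ is predense.

The map $s\mapsto\xi_s$ is in $W$, and $\delta'$ is regular there. So the $\xi_s$ are bounded by a $W$-cardinal $\xi$ with $\mu<\xi<\delta'$. Then $D\cap(A'|\xi)$ is predense, and it belongs to $A'|\delta'$ by acceptability. This proves $(**)$.

### Step 4. The statement to be reflected

Work in $V[g]$. Let $z$ be the set of formulas $\varphi(v_0,\dots,v_j)$ such that
$$N\models\varphi[e(g(0)),\dots,e(g(j))].$$
It is computed from $x$ and $g$, so it has a $\mathbb Q$-name $\dot z\in A'|\delta'$.

For a premouse $Q$, let $S(Q,z)$ be the tree of finite sequences $s$ from $Q$ such that
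$$Q\models\varphi[s]\iff\varphi\in z$$
for every formula $\varphi$ whose free variables are among the $v_j$ with $j<\mathrm{lh}(s)$. The infinite branches of this tree correspond exactly to the elementary embeddings $N\to Q$.

An admissible set containing $Q$ also contains $Q^{<\omega}$ and the satisfaction relation of $Q$. With these as parameters, "$r$ is a rank function for $S(Q,z)$" is a $\Delta_0$ statement about $r$ and $z$. For $Q\lhd A'$, define over $A'$
$$D(Q)=\{q\in\mathbb Q:\exists\dot r\ \ q\Vdash\text{“}\dot r\text{ is a rank function for }S(\check Q,\dot z)\text{”}\}.$$
By (F6), this definition is $\Sigma_1$, uniformly in $Q$, $\mathbb Q$ and $\dot z$.

The embedding $i{\restriction}N$ shows that $S(N',z)$ is illfounded. Therefore $G^*\cap D(N')=\emptyset$.

The conditions that either lie in $D(N')$ or have no extension in it form a dense set definable over $A'$. So some $p\in G^*$ has no extension in $D(N')$. Thus
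$$A'\models\text{“there is a level }Q\text{ such that no }q\le p\text{ belongs to }D(Q)\text{”}.\tag{2}$$
This is a $\Sigma_2$ statement in the parameters $p,\mathbb Q,\dot z$. It does not mention $N'$.

### Step 5. A hull below the Woodin cardinal

Choose $\xi_0<\delta'$ such that $A'|\xi_0$ contains $p$, $\dot z$, $\mu$, and the parameters defining $\mathbb B$. Let $\xi_{j+1}$ be the least $A'$-cardinal above $\sup(X^{A'}_{\xi_j}\cap\delta')$, and let $\eta=\sup_j\xi_j$.

The Skolem function generating these hulls is definable over $A'$, so it belongs to $W$. Since $\delta'$ is a regular limit cardinal of $W$, each $\xi_j$ is below $\delta'$. The sequence $\langle\xi_j:j<\omega\rangle$ is also definable over $A'$, so $\eta<\delta'$.

By construction, $\eta$ is an $A'$-cardinal and $X^{A'}_\eta\cap\delta'=\eta$. Let $\pi:H\to A'$ be the uncollapse of $X^{A'}_\eta$, and put
$$R=A'|\eta^{+A'}.$$
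By $(*)$ for $A'$, we have $H\lhd R$.

The premouse $R$ is passive, and its largest cardinal is $\eta$. It has no Woodin cardinal, because it contains all subsets of $\eta$ in $W$, and $\eta<\delta'$. By Lemma 7, $R$ is $(0,\Omega+1)$-iterable in $V$. By Lemma 6 applied to $R$, its strategy is unique. This proves clause 1 of the theorem.

### Step 6. The embedding

The map $\pi$ is $\Sigma_{10}$-elementary, so $H$ is admissible. It is the identity on $H|\eta=A'|\eta$, and $\pi(\eta)=\delta'$. Its range contains $\mathbb Q$. Put
$$\bar{\mathbb Q}=\pi^{-1}(\mathbb Q)=\mathbb Q\cap(A'|\eta),\qquad \bar G=G^*\cap\bar{\mathbb Q}.$$

We check the hypothesis of (F6). Let $\bar D\subseteq\bar{\mathbb Q}$ be dense, and defined over $H$ by a $\Sigma_2$ formula with parameter $a$. The same formula with parameter $\pi(a)$ defines a dense set $D\subseteq\mathbb Q$ over $A'$.

By $(**)$ and elementarity, there is $D_0\in H|\eta$ such that $D_0\subseteq\bar D$ and $D_0$ is predense in $\bar{\mathbb Q}$. Then $\pi(D_0)=D_0$ is predense in $\mathbb Q$. So $G^*$ meets $D_0$, and hence $\bar G$ meets $\bar D$.

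The set $\bar G$ is upward closed, and its members are pairwise compatible in $\bar{\mathbb Q}$ by elementarity. By the genericity just proved, it is a filter. So (F6) shows that $H[\bar G]$ is admissible. Since $\dot z\in H|\eta$, we also have $\dot z^{\bar G}=z$.

By elementarity, (2) holds in $H$ for the parameters $p,\bar{\mathbb Q},\dot z$. Let $\bar N\lhd H$ be a witness.

Suppose $S(\bar N,z)$ were wellfounded. It belongs to the admissible set $H[\bar G]$, so its rank function would belong to $H[\bar G]$. Some $q\in\bar G$ would force, over $H$, that some name is a rank function for it. As $p\in\bar G$, we could take $q\le p$. This contradicts the choice of $\bar N$.

Hence $S(\bar N,z)$ is illfounded, and there is an elementary embedding $N\to\bar N$ in $V[g]$. Both $\bar N$ and $R$ belong to $V$. By homogeneity of the collapse, the existence of such an embedding is forced by every condition. This proves clause 2. ∎

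## 5. Proofs of the remaining results

**Proof of Theorem 3.** Take $\bar N\lhd R$ from Theorem 4, and let $V'$ be an $\Omega$-cc extension of $V$. By (F7), $R$ is $(0,\Omega,\Omega+1)^*$-iterable in $V'$. By (F1), $\bar N$ is $(k,\Omega,\Omega+1)^*$-iterable there for every $k\le\omega$.

In $V'$, let $P$ be countable and $k$-sound, with a near $k$-embedding into $N$. Let $g$ be $\mathrm{Col}(\omega,N)$-generic over $V'$. Composing with the elementary embedding $N\to\bar N$ in $V[g]$ gives a near $k$-embedding $P\to\bar N$ in $V'[g]$.

Since $P$ is countable in $V'$, such embeddings are the branches of a tree in $V'$ on the wellordered set $\bar N$. By absoluteness of wellfoundedness, there is such an embedding in $V'$. Now apply (F1). ∎

**Proof of Theorem 1.** Let $\sigma:P\to N$ be the given embedding, and let $A$ witness that $N$ is interior. Take a countable elementary substructure of $\mathcal J(A)$ containing $\mathrm{ran}(\sigma)\cup\{N,A\}$, and let $M_0$ be its transitive collapse.

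By (F1), $M_0$ is $(0,\Omega+1)$-iterable. The collapse $N_0$ of $N$ is a countable interior segment of $M_0$, and $\sigma$ induces a near $k$-embedding $P\to N_0$. Apply Theorem 3 to $M_0$ and $N_0$, with the trivial forcing. ∎

**Proof of Corollary 2.** Stack iterability implies normal iterability. For the converse, suppose $K$ is countably normally iterable. Let $\sigma:P\to K$ be $\Sigma_1$-elementary, with $P$ countable.

The range of $\sigma$ is bounded in $K$. Choose a passive $N\lhd K$ containing it, and an admissible $A$ with $N\lhd A\lhd K$. Then $\sigma:P\to N$ is $\Sigma_1$-elementary, because $\Sigma_1$ statements pass upward from $P$ to $N$ to $K$, and downward from $K$ to $P$.

Let $M$ be the collapse of the $\Sigma_1$-hull of $\mathrm{ran}(\sigma)\cup\{N,A\}$ in $K$. By hypothesis, $M$ is $(0,\Omega+1)$-iterable. The collapse of $N$ is interior in $M$, and $P$ has a near $0$-embedding into it. Apply Theorem 1. ∎

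## 6. Remarks

**The theorem covers premice whose strategies are not unique.** Assume DC. Let $M$ be a countable, normally iterable model of ZFC with least Woodin cardinal $\delta$, and let $N=M|\delta^{+M}$. The tree in Section 4 can be regarded as a tree on $N$, according to a strategy inherited from $\mathcal J(A)$. By Section 4 and absoluteness, $N$ embeds elementarily into a proper segment of its last model.

So that inherited strategy fails the weak Dodd–Jensen property. By Theorem 1 and [5], another strategy for $N$ has that property. Thus $N$ has more than one normal strategy.

**What remains open.** Unlike the theorems of [6], [7] and [9], Theorem 1 does not assert that the stack strategy extends a given normal strategy.

The admissible level is used to reflect illfoundedness in Step 6. The level $\mathcal J(A)$ above it keeps the hull in Step 5 bounded below $\delta'$. Some room is necessary for this method, since a premouse with a Dodd–Jensen strategy cannot embed into a proper segment of one of its iterates by that strategy.

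Any countable counterexample to Schlutzenberg's question must therefore fail to embed into an interior segment of any $(0,\Omega+1)$-iterable premouse. I do not know whether such a counterexample exists.

## References

[1] J. Barwise, *Admissible Sets and Structures*, Springer, 1975.

[2] I. Farah, *The extender algebra and $\Sigma^2_1$-absoluteness*, arXiv:1005.4193.

[3] D. A. Martin and J. R. Steel, *Iteration trees*, J. Amer. Math. Soc. 7 (1994).

[4] A. R. D. Mathias, *Provident sets and rudimentary set forcing*, Fund. Math. 230 (2015).

[5] I. Neeman and J. R. Steel, *A weak Dodd–Jensen lemma*, J. Symbolic Logic 64 (1999).

[6] F. Schlutzenberg, *Iterability for (transfinite) stacks*, J. Math. Log. 21 (2021), 2150008; arXiv:1811.03880.

[7] F. Schlutzenberg, *Full normalization for transfinite stacks*, arXiv:2102.03359.

[8] F. Schlutzenberg, *Fine structure from normal iterability*, arXiv:2011.10037.

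[9] F. Schlutzenberg, *Full normalization for $\kappa^+$-supercompactness*, arXiv:2506.08287.

[10] F. Schlutzenberg, *Mouse scales*, arXiv:2310.19764.

[11] B. Siskind and J. R. Steel, *Full normalization for mouse pairs*, arXiv:2207.11065.

[12] J. R. Steel, *An outline of inner model theory*, in *Handbook of Set Theory*, Springer, 2010.

[13] J. R. Steel, *A Comparison Process for Mouse Pairs*, Lecture Notes in Logic 51, Cambridge University Press.
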